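# Exact Phase Diagram of Stochastic Resonance in Washboard Potentials

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the temperature dependence of the mobility of an overdamped particle in a tilted sinusoidal potential with sinusoidal friction, for all values of the parameters. We prove that the mobility has a peak if and only if the phase lag $\phi$ between friction and potential satisfies $\cos\phi<0$. This holds at every force and for arbitrarily weak modulation of the friction. The peak is unique and always exceeds the free mobility. For $\cos\phi>0$ the mobility has exactly one minimum above the critical tilt and increases monotonically otherwise. We also give explicit bounds on the temperature of the extremum.

## 1. Introduction

Stochastic resonance (SR), a maximum in the response of a nonlinear system as a function of noise strength, is normally produced with a time-periodic drive [1]. Hu [2] proposed that a constant force might suffice in a periodic potential. For overdamped motion with uniform friction this proposal was refuted [3,4], although a resonance does occur at low damping [5].

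Dan, Mahato and Jayannavar [6] found that space-dependent friction restores the effect in the overdamped regime. They evaluated the mobility numerically and saw peaks for some phase lags and minima for another. Their longer study [7] is the closest earlier work. It gives the zero-temperature mobility in closed form. Numerically, it finds peaks even at vanishing force and none for phase lags beyond $3\pi/2$. It also reports that the resonant range of phases shrinks and finally disappears as the modulation is weakened. Diffusion in the same model was treated in [8], and friction of this form occurs in Josephson junctions [9]. To our knowledge, neither the exact resonant region nor the number of extrema has been established. We settle both questions here.

With $k_B=1$, the model is

$$\frac{\partial P}{\partial t}=\frac{\partial}{\partial q}\frac1{\eta(q)}\Big[T\frac{\partial P}{\partial q}+U'(q)P\Big],\qquad U=-\sin q-Fq,\qquad \eta=\eta_0\,[1-\lambda\sin(q+\phi)],$$

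where $0\le\lambda<1$. The stationary current is [6,10,11]

$$j=\frac{T\,(1-e^{-2\pi F/T})}{\int_0^{2\pi}dy\,e^{-U(y)/T}\int_y^{y+2\pi}dq\,\eta(q)\,e^{U(q)/T}} .\tag{1}$$

The mobility is $\mu=2\pi j/F$, extended to $F=0$ by continuity. Since $\mu(F,\phi)=\mu(-F,-\phi)$, we take $F\ge0$. The critical tilt is $F=1$. From here on, primes denote $d/dT$.

## 2. The Results

Put

$$a=1+\lambda F\sin\phi,\qquad b=\lambda\cos\phi,\qquad \sigma=-a/b\quad(b\neq0).$$

**Theorem.** *On $0<T<\infty$ the mobility behaves as follows.*

| | $0\le F\le1$ | $F>1$ |
|---|---|---|
| $b<0$ | one maximum | one maximum |
| $b=0$ | $\mu'>0$ | $\mu'$ has the sign of $a$ |
| $b>0$ | $\mu'>0$ | one minimum |

*When there is an extremum, its temperature $T_*$ is the only zero of $\mu'$. A maximum lies above $1/\eta_0$ and a minimum lies below it. At fixed $F$, the temperature $T_*$ depends on $(\lambda,\phi)$ only through $\sigma$ and increases strictly with $\sigma$. It obeys*

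$$\sigma+\sqrt{\sigma^2+F^2-1}<T_*\le\tfrac{16}{5}\,\sigma\qquad(F\le1),\tag{2}$$

$$2\sigma<T_*\le\tfrac85\Big(\sigma+\sqrt{\sigma^2+\tfrac58(F^2-1)}\Big)\qquad(F>1).\tag{3}$$

We first reduce the problem to one function $G(T)$ that does not involve $\lambda$ or $\phi$. We then show that $G$ crosses each relevant level exactly once.

### 2.1 Reduction to one function

Let $F>0$ and $\nu=F/T$. Eq. (1) can be written as

$$\frac1\mu=\frac{\nu}{2\pi}\int_0^\infty dh\int_0^{2\pi}dq\,\eta(q)\,e^{[U(q)-U(q-h)]/T}.$$

Use $\sin(q-h)-\sin q=-2\sin(h/2)\cos(q-h/2)$ and put $Z=2T^{-1}\sin(h/2)$. The $q$ integral then gives modified Bessel functions:

$$\frac1{\eta_0\mu}=\nu\int_0^\infty e^{-\nu h}\big[I_0(Z)+\lambda\sin(h/2+\phi)\,I_1(Z)\big]\,dh .$$

Expand $I_0$ and $I_1$ and use

$$\nu\int_0^\infty e^{-\nu h}\sin^{2k}(h/2)\,dh=\frac{(2k)!}{4^k\prod_{m=1}^k(\nu^2+m^2)}.$$

The terms containing $\cos(h/2)$ reduce to this integral by one integration by parts. We obtain

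$$\frac1{\eta_0\mu}=1+aA+bB,\qquad A=\sum_{k\ge1}t_k,\qquad B=T\sum_{k\ge1}k\,t_k,\qquad t_k=\prod_{m=1}^k\frac{2m-1}{2m\,(F^2+m^2T^2)} .\tag{4}$$

By continuity this also holds at $F=0$. For $\lambda=0$ it is the series form of the classical Bessel-function solution [12]. The terms decay faster than exponentially, locally uniformly in $T>0$, which justifies the termwise operations below.

Clearly $A'<0$, and $\mu\to1/\eta_0$ as $T\to\infty$. Therefore

$$\operatorname{sign}\mu'=\operatorname{sign}(a+bG),\qquad G=B'/A'.\tag{5}$$

### 2.2 An exact identity for $G$

For $k\ge1$ write $K=k+1$ and $\Sigma_k=\sum_{m\le k}m^2$, and define

$$p_m=\frac{m^2T^2}{F^2+m^2T^2},\qquad S_k=\sum_{m=1}^kp_m,\qquad M_k=\frac1{S_k}\sum_{m=1}^km^2p_m,\qquad \omega_k=\frac1{2k-1}\Big(\frac{3M_k}{K}-k\Big).$$

Then $Tt_k'=-2S_kt_k$ and $\omega_1=\frac12$. Summing $p_m(F^2+m^2T^2)=m^2T^2$ over $m$ gives

$$S_k\,(F^2+T^2M_k)=T^2\Sigma_k .\tag{6}$$

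We use two probability averages over $k\ge1$:

$$\langle f\rangle=\frac{\sum f_kw_k}{\sum w_k},\quad w_k=\frac{S_kt_k}{K};\qquad\qquad \overline f=\frac{\langle Kf\rangle}{\kappa},\quad\kappa=\langle K\rangle>2 .$$

Let $\rho_k=w_{k-1}/w_k$, with $\rho_1=0$. For $k\ge2$,

$$\rho_k=\frac{2K}{2k-1}(F^2+k^2T^2)\frac{S_{k-1}}{S_k}.$$

Substituting $S_{k-1}=S_k-p_k$ and using (6), we find for all $k\ge1$

$$X_k:=(k+\tfrac12)\rho_k=F^2(k-1)+T^2kK\,(k-2\omega_k).\tag{7}$$

Our main tool is summation by parts, in the manner of Stein's method [13]. For sequences $\theta_k$ and $f_k$ of polynomial growth, a shift of index gives

$$\Phi_k=\theta_{k-1}\rho_k-\theta_k\quad\Longrightarrow\quad\langle f\Phi\rangle=\langle\theta_k\,(f_{k+1}-f_k)\rangle .\tag{8}$$

In particular $\langle\Phi\rangle=0$. The choice $\theta_k=1$ gives $\langle\rho\rangle=1$.

Differentiating (4) gives $T\kappa G=\langle T^2kK(1-1/(2S_k))\rangle$. By (6) and (7),

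$$T^2kK\Big(1-\frac1{2S_k}\Big)=T^2kK-\frac{3(F^2+T^2M_k)}{2k+1}=\rho_k-F^2+T^2K\omega_k .$$

Averaging yields the identity on which the proof rests:

$$G=T\,\overline\omega+\frac{1-F^2}{T\kappa}.\tag{9}$$

### 2.3 The sequence $\omega_k$

Put $x=T^2/F^2$, $\ \omega_k^0=(2k+3)/(5K)\le\frac12$ and $\beta_k=\frac9{35}(k-1)(k+2)$. At $F=0$, expressions in $x$ are read as limits $x\to\infty$.

**Lemma 1.**

(a) $\ \max\Big\{\dfrac1{2(2k-1)},\ \dfrac{\omega_k^0}{1+\beta_kx}\Big\}\le\omega_k\le\omega_k^0$.

(b) $\ \omega_k+T\omega_k'\ge\omega_k(4\omega_k-1)$.

(c) $\ \omega_k\le\omega_{k-1}$ for $k\ge2$.

*Proof.* As a rational function of $x$, $S_k$ increases between its $k$ poles and tends to $k$ at infinity. Its zeros are $x=0$ and one simple zero $-x_i<0$ between each pair of adjacent poles. Hence

$$\frac1{S_k}=\frac1k+\frac1{\Sigma_kx}+\sum_i\frac{c_i}{x+x_i},\qquad c_i>0 .$$

By (6), $M_k=\Sigma_k/S_k-1/x$. So $\omega_k$ equals $1/[2(2k-1)]$ plus a positive combination of the terms $1/(x+x_i)$.

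With $L=k(k+1)$ we have $\sum m^4=\Sigma_k(3L-1)/5$ and $\sum m^6=\Sigma_k(3L^2-3L+1)/7$. These give

$$M_k=\frac{3L-1}5-\frac{3(4L-3)(L-2)}{175}\,x+O(x^2),\qquad\omega_k=\omega_k^0\,(1-\beta_kx)+O(x^2).$$

Thus $\omega_k=\omega_k^0\int(1+sx)^{-1}d\Pi(s)$, where $\Pi$ is a probability measure on $[0,\infty)$ with mean $\beta_k$. Jensen's inequality completes (a). It also gives (b), because

$$T\omega_k'=-2\omega_k+2\omega_k^0\int\frac{d\Pi(s)}{(1+sx)^2}\ge-2\omega_k+\frac{2\omega_k^2}{\omega_k^0}\ge-2\omega_k+4\omega_k^2 .$$

For (c), apply (6) to both $S_{k-1}$ and $S_k$ in $\rho_k$. This gives

$$X_k\,(F^2+T^2M_{k-1})=(k-1)(F^2+k^2T^2)(F^2+T^2M_k).$$

Insert (7) and $3M_k=K[k+(2k-1)\omega_k]$, together with the same formula for $M_{k-1}$. Collecting terms,

$$k(2k-3)\,X_k\,(\omega_{k-1}-\omega_k)=2k(2k+1)\,[Q_k(\omega_k)-F^2],\tag{10}$$

where

$$Q_k(\omega)=F^2\,\frac{10k^2+k+1}{2k(2k+1)}\,\omega+T^2\frac{k(k+1)}{2(2k+1)}\big[(2k-1)\omega+2(2k-3)\omega^2\big].$$

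The coefficients of $Q_k$ increase with $k$ and are positive for $k\ge2$. We claim that $Q_k(\omega_k)\ge F^2$. For $k=1$ this is an equality. If it failed for the first time at some $k\ge2$, then (10) would give $\omega_k>\omega_{k-1}>0$, and so

$$Q_k(\omega_k)\ge Q_k(\omega_{k-1})\ge Q_{k-1}(\omega_{k-1})\ge F^2,$$

a contradiction. The claim and (10) prove (c). ∎

We can now differentiate (9). We have $Tw_k'/w_k=2-\psi_k$, where

$$\psi_k=2S_k+2\hat p_k,\qquad \hat p_k=\frac1{S_k}\sum_{m\le k}p_m^2 .$$

The sequence $\psi_k$ increases with $k$. For either average, $T\,d/dT$ of the mean of $f$ is the mean of $Tf'$ minus the covariance of $f$ and $\psi$. By Lemma 1(c), $\omega$ and $\psi$ have nonpositive covariance. Lemma 1(b) and $\overline{\omega^2}\ge\overline\omega^{\,2}$ then give

$$G'\ge\overline\omega\,(4\overline\omega-1)+\frac{(F^2-1)(1-\zeta)}{T^2\kappa},\qquad\zeta=\frac{\langle k\psi\rangle-\langle k\rangle\langle\psi\rangle}{\kappa}\ge0 .\tag{11}$$

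**Lemma 2.** *If $F^2+T^2/6\ge1$, then $\overline\omega\ge5/16$.*

*Proof.* By (8) with $\theta_k=k+\frac32$, the barred average of $(X_k-k-\frac32)/K$ vanishes. It therefore suffices to show that

$$E_k:=\omega_k+\frac3{20K}\Big(X_k-k-\frac32\Big)-\frac5{16}\ge0 .$$

We have $E_1=0$. For $k\ge2$ put $v=xL$, and note that $L\ge6$. The hypothesis and (7) give

$$X_k\ge(k-1)\frac{F^2+T^2L}{F^2+T^2/6}\ge(k-1)\Big(1+\frac{35v}{36+v}\Big).$$

For $k\ge2$ we also have $\beta_k\ge\frac6{35}L$ and $\omega_k^0\beta_k\le\frac6{25}L\,(k-1)/K$. Lemma 1(a) then gives

$$\omega_k^0-\omega_k\le\frac{k-1}K\,\frac{42v}{5(35+6v)} .$$

Finally, $\omega_k^0-\frac3{8K}-\frac5{16}=\frac{7(k-1)}{80K}$. Combining these,

$$E_k\ge\frac{7(k-1)}{80K}\Big[1+\frac{60v}{36+v}-\frac{96v}{35+6v}\Big]=\frac{7(k-1)}{80K}\cdot\frac{270v^2-1105v+1260}{(36+v)(35+6v)} .$$

The quadratic has negative discriminant, so $E_k>0$. ∎

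It follows from (9) that $G\to+\infty$ as $T\to\infty$, for every $F$.

### 2.4 Forces below the critical tilt

Here $F<1$ and $g=\sqrt{1-F^2}$. By (9), $G>0$.

**Lemma 3.** *If $T\le g$, then $G<g$.*

*Proof.* Write $g=(n+1)T$ with real $n\ge0$. In (8) take

$$\theta_k=\frac{(k+\frac32)\,n}{K(n+k)}\ \ge\ \frac n{n+k}\,(F^2+g^2).$$

By (8) and (9),

$$T\kappa\,(G-g)=\langle g^2-gTK+T^2K\omega_k+\Phi_k\rangle .$$

The term $k=1$ is at most $-nT^2$. By (7), the term $k\ge2$ is at most $F^2C_k+T^2D_k$, where

$$C_k=\frac{n(k-1)}{k(n+k-1)}-\frac n{n+k}\le0,$$

$$D_k=\frac{(n+1)^2k}{n+k}-K\Big[n+1-\omega_k-\frac{n(k-2\omega_k)}{n+k-1}\Big].$$

The quantity $D_k$ is affine in $\omega_k\in[0,\frac12]$, with slope $K[1-2n/(n+k-1)]$. There are two cases.

If $n\ge k-1$, then $D_k$ is largest at $\omega_k=0$. The bracket there equals $1+n(n-1)/(n+k-1)$. Since $n\ge1$,

$$(n+k)D_k\le(n+1)^2k-K(k+n^2)=-(n-k)^2\le0 .$$

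If $n<k-1$, then $D_k$ is largest at $\omega_k=\frac12$. The bracket there equals $\frac12+n^2/(n+k-1)$. Write $(n+k)/(n+k-1)=1+1/(n+k-1)$ and use $n+k-1<2(k-1)$. Then

$$2(n+k)D_k\le-\frac{3k-1}{k-1}\,n^2+(3k-1)\,n-k(k-1)<0,$$

because the discriminant is $-(3k-1)(k+1)$.

Every term is thus nonpositive, and those with large $k$ are negative. ∎

**Lemma 4.** *If $G(T)\ge g$, then $T>g$, $\ \overline\omega\ge5/16$ and $G'(T)>0$.*

*Proof.* By Lemma 3, $s=T/g>1$. Put $r_1=s\overline\omega$ and $r_2=1/(s\kappa)$. Then $r_1+r_2=G/g\ge1$ and $r_2<1/(2s)<\frac12$, so $r=r_2/r_1<1$.

Suppose that $\overline\omega<5/16$. Then $5s/16+1/(2s)>1$, which for $s>1$ forces $s>5/2$. Hence $T^2>6g^2$, and this contradicts Lemma 2.

So $5/16\le\overline\omega<1/2$, and

$$\frac r{(1+r)^2}=\frac{r_1r_2}{(r_1+r_2)^2}\le\frac{\overline\omega}{\kappa}<\frac{\overline\omega}2\le\frac{4\overline\omega-1}{16\,\overline\omega^{\,2}} .$$

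The last step is equivalent to $(1-2\overline\omega)(4\overline\omega^{\,2}+2\overline\omega-1)\ge0$, which holds in this range.

The function $r/(1+r)^2$ increases on $[0,1]$, and the right-hand side is its value at $4\overline\omega-1$. Hence $r<4\overline\omega-1$. By (11) and $\zeta\ge0$,

$$sG'\ge r_1(4\overline\omega-1)-r_2>0 .\qquad∎$$

### 2.5 Forces at and above the critical tilt

For $F\ge1$, Lemma 2 holds at all temperatures, and (11) becomes

$$G'\ge\frac5{64}+\frac{(F^2-1)(1-\zeta)}{T^2\kappa}.\tag{12}$$

At $F=1$ this gives $G'>0$, and (9) gives $0<G<T/2$. For $F>1$ we need an upper bound on $\zeta$.

**Lemma 5.** *For $F>1$ we have $\zeta\le c/F^2$, where $c=\frac7{10}+\frac5{4\kappa}$.*

*Proof.* In (8) take $\theta_k=F^{-2}[\frac7{10}(k+\frac32)+\frac9{10}]$. Then $\langle\Phi\rangle=0$ and $\langle k\Phi\rangle=\langle\theta\rangle=\kappa c/F^2$. It suffices to prove that $\Phi_k-\psi_k$ is nondecreasing, since its covariance with $k$ is then nonnegative. Let $\Delta$ denote the forward difference in $k$, and put $z=K^2x$, so that $p_K=z/(1+z)$.

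*Increments of $\psi$.* Let $s=S_k/p_K$. Since $p_m/p_K\ge m^2/K^2$ for $m\le k$, we have $s\ge\Sigma_k/K^2$. The Cauchy–Schwarz inequality gives $\hat p_k\ge S_k/k$. Therefore

$$\Delta\hat p_k=\frac{p_K(p_K-\hat p_k)}{S_K}\le p_K\frac{1-s/k}{1+s}\le p_K\frac{4k+5}{(k+2)(2k+3)}\le\frac{2p_K}{K+1}.$$

It follows that

$$\Delta\psi_k\le\frac{\alpha z}{1+z},\qquad\alpha=2+\frac4{K+1}.$$

*Increments of $\Phi$.* Let $y_k=k-2\omega_k$. By Lemma 1, $y_k\ge k-1$ and $\Delta y_k\ge1$. Let $h_k=kK/(k+\frac12)$, for which $\Delta h_k\ge1$ and $h_{k+1}\ge k+\frac75$. By (7),

$$\Phi_k=\tfrac7{10}\big(k-1+x\,kKy_k\big)+\tfrac9{10}\Big(1-\frac3{2k+1}+x\,h_ky_k\Big)-\theta_k .$$

The increments satisfy

$$\Delta(kKy_k)\ge3kK,\qquad\Delta(h_ky_k)\ge2k+\tfrac25,\qquad\Delta\Big(\frac{-3}{2k+1}\Big)\ge\frac3{2K^2},\qquad\Delta\theta_k\le\tfrac7{10}.$$

Hence

$$\Delta\Phi_k\ge\gamma z+\tau,\qquad\gamma=2.1-\frac{0.3}K-\frac{1.44}{K^2},\qquad\tau=\frac{1.35}{K^2}.$$

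*Comparison.* If $\gamma\ge\alpha$ there is nothing to prove. Otherwise $\alpha z/(1+z)-\gamma z\le(\sqrt\alpha-\sqrt\gamma)^2$ for all $z\ge0$. So it is enough to check that

$$\gamma+\tau+2\sqrt{\gamma\tau}\ge\alpha .$$

For $K=2$ the left side exceeds $3.39$ and $\alpha=10/3$. For $K=3$ it exceeds $3.04$ and $\alpha=3$. For $K\ge4$ we have $\gamma\ge1.935$, so the left side is at least $2.1+2.9/K$. This exceeds $\alpha$ because $K^2-10K+29>0$. ∎

**Lemma 6.** *For $F>1$ we have $G'>0$ at every $T$, and $G\to-\infty$ as $T\to0$.*

*Proof.* Suppose that $G'\le0$ at some $T$. By (12) and Lemma 5,

$$(1-F^{-2})(cF^{-2}-1)\ge\tfrac5{64}\,x\kappa .$$

The left side must be positive, and it is at most $(c-1)^2/(4c)$. Hence

$$1<F^2<c,\qquad\kappa<\frac{25}6,\qquad x\le\frac{16(c-1)^2}{5c\kappa}.\tag{13}$$

The upper bounds on $F^2$ and $x$ decrease with $\kappa$ in this range.

Conversely, upper bounds on $F^2$ and $x$ give a lower bound on $\kappa$. By (7) and Lemma 1(a),

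$$\rho_k\le\frac{F^2}{k+\frac12}\Big[k-1+x\,kK\Big(k-\frac1{2k-1}\Big)\Big].\tag{14}$$

Suppose that $\rho_k\le\rho_k^+$ for $2\le k\le N$. Define weights $\tilde w_1=1$ and $\tilde w_k=\tilde w_{k-1}/\rho_k^+$ for $2\le k\le N$, with $\tilde w_k=0$ beyond $N$. The ratio $\tilde w_k/w_k$ is nonincreasing, so $\kappa\ge\sum K\tilde w_k/\sum\tilde w_k$.

We apply (13), (14) and this bound twice, rounding each entry in the safe direction.

| Known | From (13) | $\rho_2^+,\rho_3^+,\dots$ from (14) | Conclusion |
|---|---|---|---|
| $\kappa>2$ | $F^2<1.325,\ x<0.128$ | 1.21, 2.39, 3.80 | $\kappa>2.79$ |
| $\kappa>2.79$ | $F^2<1.15,\ x<0.022$ | 0.57, 0.91, 1.21, 1.52, 1.86 | $\kappa>4.2$ |

The last entry contradicts $\kappa<25/6$. Thus $G'>0$.

By (7), $\rho_k\ge F^2(k-1)/(k+\frac12)$. For large $k$ this exceeds a constant greater than $1$, uniformly in $T$. So $\kappa$ is bounded in $T$, and (9) gives $G\to-\infty$ as $T\to0$. ∎

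### 2.6 Proof of the theorem

If $b=0$, then (5) shows that $\mu'$ has the sign of $a$. If $b\ne0$, it has the sign of $b\,(G-\sigma)$.

Let $F>1$. By Lemma 6, $G$ increases from $-\infty$ to $+\infty$, so it crosses $\sigma$ exactly once. The crossing is a maximum of $\mu$ for $b<0$ and a minimum for $b>0$.

Let $F\le1$ and $g=\sqrt{1-F^2}$. The Cauchy–Schwarz inequality gives

$$a-|b|g\ge1-\lambda\,(F|\sin\phi|+g|\cos\phi|)\ge1-\lambda>0 .$$

For $b\ge0$ we therefore have $a+bG>0$, so $\mu'>0$. For $b<0$ we have $\sigma>g$. At small $T$, $G<\sigma$, by Lemma 3 or, at $F=1$, by $G<T/2$. At large $T$, $G>\sigma$. Every solution of $G=\sigma$ has $G'>0$, by Lemma 4 or (12). Hence there is exactly one solution, and it is a maximum of $\mu$.

In all cases $T_*$ solves $G(T_*)=\sigma$ with $G'(T_*)>0$, which gives the stated dependence on $\sigma$. Beyond $T_*$ the mobility tends strictly monotonically to $1/\eta_0$, which gives the comparison with $1/\eta_0$.

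Finally, at $T_*$ we have $5/16\le\overline\omega<1/2$ and $\kappa>2$, and also $T_*>g$ when $F\le1$. Inserting these bounds in (9) yields (2) and (3). ∎

### 2.7 Comparison with the numerical findings

The theorem accounts for the peaks found in [6] at $\phi=0.8\pi$, $0.9\pi$ and $1.44\pi$. It also accounts for the minima at $\phi=1.6\pi$ and their restriction to $F>1$.

It corrects the report in [7] that the resonant range shrinks with $\lambda$. That range is $\pi/2<\phi<3\pi/2$ for every $\lambda>0$. Weak resonances are, however, easy to miss. At fixed $F$ and large $T$, (9) gives $G=T/2+O(1/T)$. With (4), this shows that for $b\to0^-$ and $a$ bounded away from zero and positive,

$$T_*\sim\frac{2a}{|b|},\qquad\eta_0\,\mu(T_*)-1\sim\frac{b^2}{8a}.$$

The peak therefore becomes low and moves to high temperature, but it persists. The same applies to the peaks reported in [7] to disappear for $F<1$ at $\phi=1.44\pi$, $\lambda=0.9$. For $F=0.5$, the bounds (2) place the peak in $6.5<T_*<10.6$.

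## 3. Conclusion

For a sinusoidal washboard with sinusoidal friction, SR under a constant force occurs exactly when $\lambda\cos\phi<0$. In physical terms, the friction must be lower at the maxima of the periodic potential than at its minima. There is no threshold in the force or in the modulation depth, and there is never a second peak. When $\lambda\cos\phi>0$, noise slows the particle only above the critical tilt, and the mobility then passes through a single minimum. The proof uses the single-harmonic form of both profiles, and we make no claim about the number of extrema for other shapes.
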